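\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{main}{Theorem}
\newtheorem*{mteo}{Theorem $*$}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[The strong colouring conjecture for bipartite graphs]{The Borsuk-Ulam theorem and the strong colouring conjecture for bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the vertices of a graph of maximum degree $\Delta$ are partitioned into sets of size $2\Delta$. The strong colouring conjecture, stated by Aharoni, Berger and Ziv, asserts that they can also be partitioned into independent transversals of these sets. We combine a theorem of Borsuk-Ulam type with a sharp connectivity bound for certain independence complexes to prove the conjecture for all bipartite graphs, for every $\Delta$.
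\end{abstract}

\subjclass[2020]{05C15, 05C69, 05E45, 55M20.}

\keywords{Graphs, strong chromatic number, independent transversals, independence complexes, homological connectivity.}

\maketitle

Strong colourability is defined in the following way. Given a finite simple graph $G$ and a positive integer $k$, add fewer than $k$ isolated vertices so that the order becomes a multiple of $k$. Then $G$ is \textit{strongly $k$-colourable} if for each partition of the vertices into parts of size $k$ there is a proper colouring with $k$ colours which is injective on every part. The least such $k$ is the \textit{strong chromatic number} $s\chi(G)$ of Alon \cite{Alo} and Fellows \cite{Fel}.

The strong colouring conjecture \cite[Conjecture 5.4]{ABZ} says that $s\chi(G)\le 2\Delta$ if $G$ has maximum degree $\Delta\ge 1$. Its fractional version is proved in \cite{ABZ}. Haxell showed that $s\chi(G)\le 3\Delta-1$ \cite{Hax1} and that $s\chi(G)\le (11/4+o(1))\Delta$ \cite{Hax2}. The conjecture holds when $G$ has at most $6\Delta$ vertices \cite{AM}, and it holds asymptotically when $G$ has $O(\Delta)$ vertices \cite{LS}. The standard extremal examples are bipartite: placing the two sides of $K_{a,b}$ in different parts shows that $s\chi(K_{a,b})\ge a+b$, and a disjoint union of copies of $K_{\Delta,\Delta}$ with parts of size $2\Delta-1$ need not have even one independent transversal \cite{ST}. For bipartite graphs the case $\Delta\le 2$ is known (see \cite{MP}), but for $\Delta\ge 3$ we know of no published bound better than those of Haxell. We will settle the bipartite case completely, although we will not prove the conjecture for graphs with odd cycles.

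\begin{main}
Every bipartite graph of maximum degree $\Delta\ge 1$ is strongly $2\Delta$-colourable.

Moreover, suppose that the degrees in the two sides of a bipartite graph are at most $\Delta_A$ and $\Delta_B$. If $k=\Delta_A+\Delta_B$ is larger than an absolute constant and $\Delta_A,\Delta_B\ge k^{0.53}$, then the graph is strongly $k$-colourable.
\end{main}

Let $G$ have vertex set $V$, with $|V|=n$, and let $L(v)$ be a finite list of colours for each $v\in V$. We denote by $X(G,L)$ the complex of partial proper colourings. It is the independence complex of the graph whose vertices are the pairs $(v,a)$ with $a\in L(v)$, in which $(v,a)$ is adjacent to $(v,b)$ for $b\ne a$ and to $(u,a)$ for each neighbour $u$ of $v$. The empty set counts as a simplex, and coefficients are taken in an algebraically closed field $\F$. For a complex $X$, let $\eta(X)$ be the least $i$ such that $\widetilde H_{i-1}(X)\neq 0$, or $+\infty$ if there is none.

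We need the following standard fact, which underlies the topological Tverberg theorem for prime powers \cite{Oza,Vol}. It holds because the Euler class of the representation lies in the kernel, and is a product of non-zero elements of a polynomial subalgebra of $H^*(\Gamma;\F)$.

\begin{mteo}
Let $\Gamma$ be an elementary abelian $p$-group, let $\F$ have characteristic $p$, and let $\Sigma$ be the unit sphere of a real representation of $\Gamma$ without non-zero fixed vectors. Then the natural map $H^*(\Gamma;\F)\to H^*_\Gamma(\Sigma;\F)$ is not injective.
\end{mteo}

We will work with $k+1$ colours. Most of them form a group $\Gamma$ and are handled by Theorem $*$. The others are handled as in the topological Hall theorem of Aharoni, Haxell and Meshulam \cite{AH,Mes}. The use of one extra colour goes back to Blagojevi\'c, Matschke and Ziegler \cite{BMZ}, and Engstr\"om \cite{Eng} applies equivariant topology to $X(G,L)$. The closest earlier argument is that of M.~Blagojevi\'c and P.~Blagojevi\'c \cite{BB}, who obtain Tverberg theorems beyond prime powers from lists which are unions of orbits of a $p$-group.

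Fix a partition $V_1,\ldots,V_m$ of $V$ into parts of size $k$. Let $\Gamma\ne 0$ be an elementary abelian $p$-group, where $p$ is the characteristic of $\F$, and let $R$ be a set of $r=k+1-|\Gamma|\ge 0$ further colours. Put $\Omega=[m]\times R$ and $t=m(|\Gamma|-1)=n-mr$. For $S\subseteq\Omega$ write $S_i=\{a \mid (i,a)\in S\}$. Let $X_S$ be the complex $X(G,L)$ in which the vertices of $V_i$ have list $\Gamma\cup S_i$, and let $X'_S$ be the subcomplex in which they have list $S_i$. The group $\Gamma$ acts on $X_S$ by translating its own colours, and it fixes $X'_S$ pointwise.

\begin{lemma}\label{transversal}
If $\eta(X'_S)\ge |S|$ and $\eta(X_S)\ge |S|+t$ for every $S\subseteq\Omega$, then $G$ has a proper colouring with the $k$ colours of $R\cup(\Gamma\smallsetminus\{0\})$ which is injective on every part.
\end{lemma}

\begin{proof}
We use augmented chain complexes $C(\cdot)$, graded by number of vertices. Let $K$ and $K'$ be those of the full simplices on $\Omega$ and on $[m]\times\Gamma$. Let $\cdots\to E_2\to E_1\to E_0=\F$ be a free resolution of the trivial $\F\Gamma$-module. There is an equivariant chain map $\varphi\colon K\otimes E_{\le t}\to C(X_\Omega)$ such that
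\[
\varphi(\emptyset\otimes 1)=\emptyset,\qquad \varphi(S\otimes 1)\in C(X'_S),\qquad \varphi(S\otimes E_{\le t})\subseteq C(X_S).
\]
It is defined by induction on the degree, on the elements $S\otimes e$ where $e=1\in E_0$ or $e$ belongs to a free basis of some $E_j$ with $1\le j\le t$. At each stage the hypotheses say that the cycle $\varphi(\partial(S\otimes e))$ bounds in the required subcomplex.

The simplicial map which sends $(v,a)$ to $(i,a)$ for $v\in V_i$ induces $\pi\colon C(X_\Omega)\to K\otimes K'$. The chain $\pi\varphi(S\otimes 1)$ is a multiple of $S\otimes\emptyset$, and by taking boundaries and induction it equals $S\otimes \emptyset$. Let $f(e)\in K'$ be the coefficient of the simplex $\Omega$ in $\pi\varphi(\Omega\otimes e)$. Since $\Omega$ does not occur in $\pi\varphi(\partial\Omega\otimes e)$, the map $f\colon E_{\le t}\to K'$ is an equivariant chain map, and $f(1)=\emptyset$.

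If a simplex $\tau$ occurs in some $f(e)$, then $\Omega\cup\tau$ is the injective image of a simplex of $X_\Omega$. Thus $\tau$ has at most $k-r=|\Gamma|-1$ vertices in each $\{i\}\times\Gamma$. It follows that $f$ takes values in $C(\Sigma)$, where $\Sigma$ is the join of $m$ copies of the boundary of the simplex on $\Gamma$. This is a $(t-1)$-dimensional sphere as in Theorem $*$.

Suppose that the colouring does not exist. Then the facet $[m]\times(\Gamma\smallsetminus\{0\})$ of $\Sigma$ occurs in no $f(e)$. Every non-zero top cycle of $\Sigma$ involves all the facets, so $f$ vanishes on $\partial E_{t+1}$ and extends by zero to all of $E$. We obtain an equivariant chain map from a free resolution of $\F$ to the chains of $\Sigma$ which preserves the augmentation. It induces a left inverse of $H^*(\Gamma;\F)\to H^*_\Gamma(\Sigma;\F)$, which is impossible by Theorem $*$.
\end{proof}

For bipartite graphs the first hypothesis of Lemma \ref{transversal} is easy to check.

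\begin{lemma}\label{short}
Let $G$ be bipartite with sides $A$ and $B$, and let $\Delta\ge 1$. If $\deg v\le\Delta$ for $v\in B$ and $|L(u)|\le\Delta$ for $u\in A$, then $\eta(X(G,L))\ge\frac1\Delta\sum_{u\in A}|L(u)|$.
\end{lemma}

\begin{proof}
If all the lists in $B$ are empty, then $X=X(G,L)$ is the join of the non-empty lists in $A$, and $\eta(X)$ is at least their number. Otherwise take a vertex $w=(v,a)$ of $X$ with $v\in B$. The deletion of $w$ does not change the sum, and passing to its link lowers the sum by at most $\Delta$. The result follows by induction from the Mayer-Vietoris inequality $\eta(X)\ge\min\{\eta(X-w),\eta(\mathrm{lk}\,w)+1\}$.
\end{proof}

The second hypothesis is the main difficulty. The usual lower bound for the connectivity of an independence complex is the number $\psi$ of \cite{ABZ}, which comes from an exact sequence of \cite{Mes} and can be read as the value of a game. Barmak \cite{Bar} showed that it is not always optimal. We will use a different game, whose exact sequences are sequences of sheaves. For the moment $G$ is an arbitrary graph.

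Identify the colours with distinct points of the projective line $\PP^1$ over $\F$, and let $(z_v)_{v\in V}$ be the coordinates of $(\PP^1)^V$. For an edge $uv$ and $a\in L(u)\cap L(v)$ let $Z_{uv,a}=\{z_u=z_v=a\}$. Let $\cL$ be the line bundle of degree $|L(v)|-2$ in each coordinate $z_v$, and let $\cM$ be the sheaf of sections of $\cL$ which vanish on all the $Z_{uv,a}$. The next statement is in the spirit of Hochster's formula.

\begin{lemma}\label{sheaf}
$H^{n-i}((\PP^1)^V,\cM)\cong\widetilde H_{i-1}(X(G,L))$ for every $i$.
\end{lemma}

\begin{proof}
Write $X=X(G,L)$. For a set $\sigma$ of vertices of $X$, let $\omega_\sigma$ be the sheaf of rational $n$-forms which have at most simple poles along the divisors $\{z_v=a\}$, $(v,a)\in\sigma$, and no other poles. We identify $\cL$ with the sheaf for which $\sigma$ consists of all the vertices of $X$.

Then $\cM=\sum_{\sigma\in X}\omega_\sigma$. Indeed, at a point $(c_v)_{v\in V}$ let $W=\{v\mid c_v\in L(v)\}$, and let $\zeta_v$ be a local parameter at $c_v$. The ideal of $\bigcup Z_{uv,a}$ at this point is generated by the monomials $\prod_{v\in W\smallsetminus I}\zeta_v$, where $I\subseteq W$ and $\{(v,c_v)\mid v\in I\}\in X$. These correspond exactly to the local generators of the subsheaves $\omega_\sigma\subseteq\cL$ with $\sigma\in X$.

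Let $\mathcal C_i=\bigoplus\omega_{\sigma_0}$, where the sum runs over the chains $\sigma_0\subsetneq\cdots\subsetneq\sigma_i$ of simplices of $X$. With the usual alternating differential, $\mathcal C_*\to\cM$ is a resolution. It suffices to check this on products of affine lines which contain all the colours, since these cover $(\PP^1)^V$. There, partial fractions give a basis of the sections of $\cL$ such that the sections of $\omega_\sigma$ are spanned by the basis elements whose set of poles $\tau$ is contained in $\sigma$. The summand of $\mathcal C_*\to\cM$ corresponding to a basis element is zero if $\tau\notin X$. Otherwise it is the augmented chain complex of the poset $\{\sigma\in X\mid\sigma\supseteq\tau\}$, which is acyclic because the poset has a minimum.

If $\emptyset\ne\sigma\in X$, then $\omega_\sigma$ has degree $-1$ in some coordinate, so all its cohomology vanishes. The only cohomology of $\omega_\emptyset$ is $H^n\cong\F$. Hence $H^{n-i}(\cM)$ is the $i$-th homology group of the complex spanned by the chains with $\sigma_0=\emptyset$. This is the augmented chain complex of the barycentric subdivision of $X$, graded by number of vertices.
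\end{proof}

The game is played as follows. A \textit{question} is either a pair $(v,a)$ with $a\in L(v)$ or an edge of $G$. We ask distinct questions one at a time, and an opponent answers yes or no as he pleases. An edge $uv$ is \textit{settled} if, for every $a\in L(u)\cap L(v)$, one of $(u,a)$ and $(v,a)$ has been answered no. We may stop when every edge has been asked or is settled.

The \textit{clusters} are the components of the spanning subgraph formed by the edges answered yes. A cluster is \textit{anchored} if $(v,a)$ has been answered yes for some vertex $v$ in it and some $a$. The \textit{weight} of a cluster is the sum over its vertices $v$ of
\[
|L(v)|-\#\{\text{pairs $(v,a)$ answered no}\}-\#\{\text{asked edges at $v$}\}.
\]
At the end of the game a cluster is \textit{good} if it is anchored, or if it is a tree of positive weight whose edges are all settled. Otherwise it is \textit{bad}.

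\begin{lemma}\label{game}
If we have a strategy which always ends with at most $h$ bad clusters, then $\eta(X(G,L))\ge n-h$.
\end{lemma}

\begin{proof}
To each question $q$ associate a divisor $D_q$, namely $\{z_v=a\}$ for $q=(v,a)$ and $\{z_u=z_v\}$ for $q=uv$. For a set $Q$ of questions let $\cM_Q$ be the sheaf of sections of $\cL$ which vanish on all the $Z_{uv,a}$ and on $D_q$ for every $q\in Q$. If $Y$ and $N$ are the sets of questions answered yes and no, let $\cK(Y,N)$ be the complex with
\[
\bigoplus_{Q\subseteq Y,\ |Q|=i}\cM_{N\cup Q}
\]
in degree $-i$, and with the alternating sum of the inclusions as differential. Then $\cK(\emptyset,\emptyset)=\cM$. For a new question $q$, the complex $\cK(Y\cup q,N)$ is the mapping cone of $\cK(Y,N\cup q)\to\cK(Y,N)$, so there is an exact sequence in hypercohomology
\[
\mathbb H^j(\cK(Y,N\cup q))\longrightarrow\mathbb H^j(\cK(Y,N))\longrightarrow\mathbb H^j(\cK(Y\cup q,N)).
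\]
Suppose that $H^j(\cM)\ne 0$. The opponent can then answer so that $\mathbb H^j(\cK(Y,N))\neq 0$ until the end. By Lemma \ref{sheaf} it is enough to deduce that $j\le h$.

Consider the final position and put $\cL'=\cL(-\sum_{q\in N}D_q)$. For $Q\subseteq Y$, the sheaf $\cM_{N\cup Q}$ consists of the sections of $\cL'$ which vanish on the $D_q$ with $q\in Q$, and on those $Z_{uv,a}$ which lie in no $D_q$ with $q\in N$. For such a $Z_{uv,a}$ the edge $uv$ is not settled and was not answered no, so it was answered yes. Therefore each of these conditions involves the coordinates of only one cluster, and $\cK(Y,N)$ is the external tensor product of analogous complexes $\cK_C$ on $(\PP^1)^C$, one for each cluster $C$.

The complex $\cK_C$ lies in non-positive degrees. If $q\in Y$ concerns $C$, then outside $D_q$ this complex is the cone of an isomorphism. Hence its cohomology sheaves are supported on the diagonal line of $(\PP^1)^C$, and on at most one point if $C$ is anchored. Thus $\mathbb H^i(\cK_C)=0$ for $i\ge 2$, and also for $i=1$ if $C$ is anchored. If $C$ is good and not anchored, no condition $Z_{uv,a}$ remains in $C$. Then $\cK_C$ is a line bundle tensored with the Koszul complex of $|C|-1$ divisors which meet transversally along the diagonal. If $w$ is the weight of $C$, it resolves a line bundle on the diagonal of degree $w+2(|C|-1)-2|C|=w-2\ge-1$, so again $\mathbb H^1(\cK_C)=0$. By the K\"unneth formula, $j$ is at most the number of bad clusters.
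\end{proof}

We say that an integer $r\ge 0$ is \textit{small for} an integer $\Delta\ge 1$ if $r\le 1$, or if
\begin{equation}\label{small}
\Delta\ge 7(r-1)\qquad\text{and}\qquad 2(\Delta-3r+4)(\Delta-3r+1)\ge\Delta(\Delta-5).
\end{equation}
This implies $r\le\Delta$. It holds whenever $\Delta\ge 11r$, because $2(8/11)^2>1$.

\begin{prop}\label{long}
Let $G$ be bipartite with sides $A$ and $B$, let $\deg v\le\Delta$ for $v\in B$, and let $r$ be small for $\Delta$. Suppose that all the lists contain a common set $P$ of $\Delta+1$ colours, and that for each $u\in A$ there is an integer $0\le\rho_u\le r$ with $|L(u)|\ge\deg u+\Delta+1-\rho_u$. Then
\[
\eta(X(G,L))\ge n-\frac1\Delta\sum_{u\in A}\rho_u .
\]
\end{prop}

\begin{proof}
Give each $u\in A$ an amount $\rho_u/\Delta$ of money. We describe a strategy in which one unit is paid for each cluster that may end up bad. Then Lemma \ref{game} applies.

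During the game we \textit{discard} some settled edges which have not been asked. All the other edges are eventually asked. The \textit{reserve} of a cluster is defined like its weight, but counting all the non-discarded edges as asked. Thus reserves are not changed when an edge is answered no, they can only grow when an edge is discarded, and at the end they equal the weights. An edge is \textit{open} if it has been neither asked nor discarded and neither of its ends lies in an anchored cluster. We write $d_u$ for the current number of open edges at $u\in A$.

To \textit{clear} a vertex $w$ means to ask $(w,a)$ for every $a\in P$ and, if all the answers are no, to discard all the settled edges at $w$ which have not been asked.

\smallskip
\textit{Step 1.} Ask all the pairs $(v,a)$ with $v\in B$ and $a\in L(v)\smallsetminus P$. Each $v\in B$ which is not anchored now has reserve $\Delta+1-\deg v\ge 1$. From now on, clearing a vertex either anchors its cluster or settles and discards all its open edges. In both cases no open edge is left at that vertex.

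Clear every $u\in A$ with $d_u>\rho_u$. If such a $u$ does not become anchored, its reserve becomes at least $(\Delta+1-\rho_u)-(\Delta+1)+(\rho_u+1)=1$. These vertices play no further role. For the other vertices $u\in A$ put $x_u=\rho_u$, so that
\begin{equation}\label{invariant}
d_u\le x_u\quad\text{and the reserve of $u$ is at least}\quad\Delta+1-x_u.
\end{equation}

\smallskip
\textit{Step 2.} Declare these other vertices \textit{active}, and repeat the following while some vertex is active. Let $\mu$ be the largest number of open edges joining a single vertex of $B$ to active vertices. Note that $\mu\le\Delta$ and that $\mu$ never increases. If an active vertex $u$ satisfies
\[
d_u=0\qquad\text{or}\qquad\mu\le\Delta-\max\{1,3x_u-3\},
\]
then one such vertex \textit{retires}: it ceases to be active, and its $x_u$ does not change any more. Otherwise clear a vertex $v\in B$ which attains $\mu$. If $v$ does not become anchored, each of the $\mu$ active vertices which were joined to it by open edges pays $1/\mu$ and lowers its $x_u$ by one. This pays for the cluster $\{v\}$. In all cases \eqref{invariant} is preserved.

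Put $M=\Delta-3r+3$ and $\Lambda=2M+2$. We claim that a vertex which retires with $x_u=x$ can afford its payments, and that it keeps at least $x/\Lambda$ if $x\ge 2$. It made $\rho-x$ payments, where $\rho=\rho_u$. Just before the last of them its counter was $x+1$ and it could not retire. So each payment is $1/\Delta$ if $x=0$, and at most $1/(\Delta-3x+1)$ if $x\ge 1$. This proves the claim for $x=0$. For $x=1$ there is nothing to pay unless $\rho\ge2$, and then $(\rho-1)/(\Delta-2)\le\rho/\Delta$ because $\Delta\ge 2\rho$. For $x\ge 2$, condition \eqref{small} gives
\[
\frac1\Lambda\le\frac{\Delta-3r+1}{\Delta(\Delta-5)}\le\frac{\Delta-3\rho+1}{\Delta(\Delta-3x+1)},
\]
and the claim follows from
\[
\frac{\rho-x}{\Delta-3x+1}+\frac x\Lambda\le\frac{\rho(\Delta-3x)+x}{\Delta(\Delta-3x+1)}\le\frac\rho\Delta .
\]

Order the retired vertices from the last to retire to the first. If $uv$ is still open, then $u$ retired by the second rule, at a time when all the vertices preceding it were active. Hence
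\begin{equation}\label{position}
\text{$u$ is among the first $\Delta-\max\{1,3x_u-3\}$ open neighbours of $v$.}
\end{equation}
In particular each vertex of $B$ has at most $\Delta-1$ open edges.

In the next two steps we \textit{eliminate}, one at a time, the vertices $v\in B$ which have open edges. This means that we choose an order $u_1,u_2,\ldots$ of the open neighbours of $v$, ask $vu_1,vu_2,\ldots$ until some $vu_j$ is answered yes, and in that case clear $v$. Afterwards $v$ has no open edges. If no edge is answered yes, $\{v\}$ remains a cluster of positive reserve. If the clearing anchors $v$, it anchors the cluster of $u_j$, and we need not consider $u_j$ again. In the remaining case all the pairs $(v,a)$ have been answered no, all the edges at $v$ are settled, and exactly $j$ of them are not discarded. So $v$ joins the cluster of $u_j$ and lowers its reserve by $j$. We then say that $u_j$ is \textit{hit with strength} $j$. No other reserve decreases. The clusters which are not anchored are therefore single vertices, or stars with centre in $A$ and with settled edges.

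Call a retired vertex $u$ \textit{heavy} if $x_u\ge 2$. The neighbours which are not heavy will always be placed last. By \eqref{invariant} such a vertex has reserve at least $\Delta$ and is hit at most once, with strength at most $\Delta-1$, so its reserve stays positive. If $r\le 1$ there are no heavy vertices; we eliminate in any order and go to Step 5. Suppose then that $r\ge 2$. By \eqref{small}, $M\ge 4(r-1)$ and $\Lambda\ge\Delta$.

For $v\in B$ let $e(v)$ be the current number of its heavy open neighbours. For a heavy vertex $u$ let $y_u$ be the total strength of the hits it has received, and let
\[
s_u=\Delta+1-x_u-y_u.
\]
This is a lower bound for the reserve of its cluster as long as $u$ is not cleared or anchored. By the claim, each heavy vertex can place $1/\Lambda$ on each of its open edges. When a heavy vertex is hit, it collects all the money on the edges which were open at the eliminated vertex. To \textit{insure} $u$ means to arrange that each of its open edges carries $1/s_u$; we only do this when $d_u<s_u$. Note that then $1/s_u\ge 1/\Lambda$.

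\smallskip
\textit{Step 3.} While some $v\in B$ has $e(v)>M$, eliminate it, with its heavy neighbours in the order of \eqref{position}. A heavy vertex which is hit collects at least $(M+1)/\Lambda=1/2$. If it is hit a second time, it pays one unit for its cluster and we clear it. At the end of this step, a heavy vertex which has been hit exactly once satisfies $d_u\le x_u-1$ and, by \eqref{position}, $s_u\ge 2(x_u-1)$. Hence $d_u<s_u$ and $d_u/s_u\le 1/2$, and we insure it with the money it collected.

\smallskip
\textit{Step 4.} Eliminate the remaining vertices of $B$ with open edges, always choosing one for which $e(v)$ is largest. Place first its insured neighbours, in increasing order of $s_u$, and then its other heavy neighbours.

Suppose that an insured vertex $u$ is hit with strength $j$, and let $d$ and $s$ be the values of $d_u$ and $s_u$ before the hit. Each of the first $j$ edges at $v$ carried at least $1/s$. Counting the money on its other open edges, $u$ now has at least $(j+d-1)/s$. If $j+d-1\ge s$, it pays one unit for its cluster and we clear it. Otherwise $d-1<s-j$ and
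\[
(j+d-1)(s-j)-(d-1)s=j(s-j-d+1)>0.
\]
So $u$ has at least $(d-1)/(s-j)$, and we insure it again.

Now let $u$ be heavy and not insured. It was not hit in Step 3. Let $c_u$ be the sum of the numbers $e(v)$, taken just before elimination, over the vertices $v$ which have hit $u$. Then $y_u\le c_u$, and $u$ has collected at least $c_u/\Lambda$. As long as $c_u\le r-2$ we have $s_u>0$. Consider the hit which first makes $c_u\ge r-1$. If it is the first hit on $u$, then $y_u\le M$. If not, the earlier hits came from vertices with $e(v)\le r-2$, and by the choice of $v$ so does this one; thus $y_u\le 2r-4\le M$. After this hit put $d=d_u$ and $z=\max\{d,y_u\}$. Then $d\le r-1$ and $d\le z\le\min\{c_u,M\}$. Counting the money on its open edges, $u$ has at least $(d+z)/\Lambda$. Also $s_u\ge M+2(r-1)-y_u$, which gives $s_u>d$ and
\[
(d+z)s_u\ge(d+z)(M+2d-z)=2d(M+d)+(z-d)(M-z)\ge\Lambda d .
\]
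So $u$ has at least $d/s_u$, and we insure it.

\smallskip
\textit{Step 5.} There are no open edges now. Every cluster which is not anchored has been paid for, or is a tree with settled edges and positive reserve. Ask all the remaining edges which have not been discarded. Each of them has an end in an anchored cluster, so the clusters which stay unanchored do not change. Therefore every bad cluster has been paid for.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let the degrees in the sides $A$ and $B$ of $G$ be at most $\Delta_A\ge1$ and $\Delta_B\ge1$, and let $k=\Delta_A+\Delta_B$. We show first that $G$ is strongly $k$-colourable provided that
\begin{equation}\label{prime}
\text{$k+1-r$ is a prime power for some $r$ which is small for $\Delta_A$ and for $\Delta_B$.}
\end{equation}
Add the isolated vertices and fix a partition $V_1,\ldots,V_m$ into parts of size $k$. Take $\Gamma$ elementary abelian of order $k+1-r$, and $\F$ of the corresponding characteristic. Since $r\le\min\{\Delta_A,\Delta_B\}$, we have $|\Gamma|>\max\{\Delta_A,\Delta_B\}$.

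Given $S\subseteq\Omega$, put $\rho_v=r-|S_i|$ for $v\in V_i$. In $X_S$ the list of $v$ contains $\Gamma$ and has $k+1-\rho_v$ colours. Apply Proposition \ref{long} with $\Delta=\Delta_B$, and again with the sides exchanged. Adding the two inequalities with weights $\Delta_B$ and $\Delta_A$ gives
\begin{equation}\label{sum}
\eta(X_S)\ge n-\frac1k\sum_{v\in V}\rho_v=n-(mr-|S|)=|S|+t.
\end{equation}
In the same way, Lemma \ref{short} gives $\eta(X'_S)\ge\frac1k\sum_{v\in V}(r-\rho_v)=|S|$. Lemma \ref{transversal} provides the colouring.

For large $k$ there is a prime between $k+1-(k+1)^{0.525}$ and $k+1$ \cite{BHP}, and $11(k+1)^{0.525}\le k^{0.53}$. This proves the second assertion of the Theorem.

For the first, take $\Delta_A=\Delta_B=\Delta$, and let $2\Delta+1-r$ be the largest prime power not exceeding $2\Delta+1$. We check that $r$ is small for $\Delta$. If $p\le 2\Delta+1<p'$ are consecutive primes, then $r\le p'-p-2$. Schoenfeld \cite[Theorem 12]{Sch} proved that $p'-p<p/16597$ when $p\ge 2010760$. By the tables of prime gaps \cite{LP}, $p'-p$ is at most $14$, $18$, $34$ and $148$ when $p$ is less than $523$, $887$, $9551$ and $2010760$ respectively. It follows that $\Delta\ge 11r$ whenever $2\Delta+1\ge 265$. Inspection of the prime powers below $265$ shows that the only pairs $(\Delta,r)$ with $r\ge2$ and $\Delta<11r$ are
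\begin{gather*}
(7,2),\ (10,2),\ (17,3),\ (19,2),\ (28,4),\ (38,4),\\
(43,4),\ (47,6),\ (59,6),\ (73,8),\ (104,10).
\end{gather*}
Each of them satisfies \eqref{small}. Hence \eqref{prime} holds for every $\Delta\ge 1$.
\end{proof}

Inequality \eqref{sum} does not hold for all graphs. If each vertex of a triangle has the same four colours, which corresponds to $k=4$ and $\rho_v=1$, then $X(G,L)$ is the $3\times4$ chessboard complex. This is a torus, so $\eta=2<3-3/4$. The non-bipartite case of the conjecture therefore requires a further idea.

\end{document}
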